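\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Maximal sections of constant volume]
{A short construction of asymmetric convex bodies with maximal sections of constant volume}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Nazarov, Ryabogin and Zvavitch that, for every $d\ge 3$, some convex body of revolution in $\R^d$ other than a ball has maximal hyperplane sections of equal volume in all directions. The proof is the same in every dimension. It rests on an algebraic identity and one application of the implicit function theorem, and it produces bodies with real-analytic boundary.
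\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be a {\it convex body}, that is, a compact convex set with interior points. Its {\it maximal section function} is
$$
M_K(u)=\max_{t\in\R}\vol_{d-1}\big(K\cap(u^\perp+tu)\big),\qquad u\in\mathbb S^{d-1},
$$
where $u^\perp$ is the orthogonal complement of $u$. An origin-symmetric body with constant $M_K$ must be a ball, \cite{Ga}. In the plane the symmetry assumption cannot be dropped, as the bodies of constant width show, \cite{BF}.

In 1969 V. Klee \cite{Kl} asked whether $M_K$ determines $K$ up to translation and reflection in the origin, and whether $M_K$ can be constant if $K$ is not a ball. Gardner, Ryabogin, Yaskin and Zvavitch \cite{GRYZ} found a counterexample to the first question. The second was settled by Nazarov, Ryabogin and Zvavitch, for $d=4$ in \cite{NRZ1} and for all $d\ge3$ in \cite{NRZ2}. Their method was later adapted by Ryabogin \cite{R} to Ulam's floating body problem.

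We give a new proof of the theorem of \cite{NRZ2}, in the following form.

\begin{theorem}\label{main}
For every $d\ge3$ there is a convex body of revolution $K\subset\R^d$ such that $M_K$ is constant and $K$ has no center of symmetry. In particular, $K$ is not a Euclidean ball. One can take $K$ arbitrarily close to the unit ball and with real-analytic boundary.
\end{theorem}

\begin{remark}
The boundaries of the bodies in \cite{NRZ2} contain a piece of the sphere, so they are not analytic.
\end{remark}

We keep the starting point of \cite{NRZ2}: one prescribes the hyperplanes that are to give the maximal sections, parameterizes the unknown boundary by its intersections with them, and arrives at two integral equations. In the arXiv version of \cite{NRZ2} these equations are differentiated repeatedly and solved on a short interval as a Volterra system. The solution is then continued by a moment argument if $d$ is even, and by means of the spherical Radon transform and the Borsuk--Ulam theorem if $d$ is odd.

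Here we require the maximal hyperplane that makes an angle $\theta$ with the axis to cross the axis at the point $\eps\cos^2\theta$. With this choice the integrands factor explicitly, and the equations can be solved for all directions at once in a space of power series. The linearized problem is {\it diagonal}, with eigenvalues $n+d-1$ and $n+d-2$, and the parity of $d$ plays no role. We use the classical fact that Abel-type integrals act diagonally on monomials. The general idea of deforming the sphere by an implicit function theorem, with a Radon-type transform as the linearization, appears in Guillemin's work on Zoll surfaces \cite{Gu}; see also \cite{AMN}. Those papers use the Nash--Moser theorem, while the ordinary one is enough for us. The only other result we quote is the Brunn--Minkowski inequality.

Section 2 reduces Theorem \ref{main} to two integral equations, and Section 3 solves them. Two routine lemmas are proved in the Appendix.

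\section{Reduction to two integral equations}

Fix $d\ge3$, put $p=\frac{d-2}{2}$, and let $v_k$ be the volume of the unit ball in $\R^k$. We consider the bodies
$$
K=\{x\in\R^d:\ \alpha\le x_1\le\beta,\ \ x_2^2+\dots+x_d^2\le g(x_1)\},
$$
where $g\in C^2[\alpha,\beta]$, $g''<0$, and $g(\alpha)=g(\beta)=0$. Such a body is strictly convex, since the function $x_2^2+\dots+x_d^2-g(x_1)$ is.

For $0<a<1$, the hyperplane
$$
H(a,t)=\{x\in\R^d:\ ax_2=\sqrt{1-a^2}\,(x_1-t)\}
$$
crosses the $x_1$-axis at $te_1$, at an angle whose cosine is $a$. The first lemma is a version of \cite[Lemmas 1 and 2]{NRZ2} in these parameters.

\begin{lemma}\label{sections}
Let $0<a<1$, $\alpha<t<\beta$, and
$$
F(\xi)=a^2g(\xi)-(1-a^2)(\xi-t)^2,\qquad \xi\in[\alpha,\beta].
$$
Then
\begin{equation}\label{volume}
\vol_{d-1}(K\cap H(a,t))=v_{d-2}\,a^{1-d}\int_{\{F>0\}}F^p\,d\xi .
\end{equation}
If
\begin{equation}\label{critical}
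\int_{\{F>0\}}F^{p-1}(\xi-t)\,d\xi=0,
\end{equation}
then $K\cap H(a,t)$ has strictly larger volume than every other section parallel to it.
\end{lemma}

\begin{proof}
Where $F(\xi)>0$, the slice of $K\cap H(a,t)$ at $x_1=\xi$ is a $(d-2)$-dimensional ball of radius $\sqrt{F(\xi)}/a$. The length element across the slices is $d\xi/a$. This gives \eqref{volume}. The right hand side of \eqref{volume} may be differentiated in $t$ under the integral sign (Lemma \ref{diff}), so \eqref{critical} says that $t$ is a critical point of the volume. By Lemma \ref{brunn}, it is the unique point of maximum.
\end{proof}

We want the maximal sections to lie in the hyperplanes $H(a,\eps a^2)$. Accordingly, we describe the profile of $K$ in polar coordinates with a moving pole, as the curve
$$
b\mapsto(\eps b^2,0)+\rho(b)\big(b,\sqrt{1-b^2}\big),\qquad -1\le b\le1,
$$
where $\rho\in C^2[-1,1]$ is the unknown function. In other words, we put
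\begin{equation}\label{profile}
X(b)=\eps b^2+b\rho(b),\qquad Y(b)=(1-b^2)\rho(b)^2,\qquad g=Y\circ X^{-1},
\end{equation}
with $\alpha=X(-1)$ and $\beta=X(1)$. We also put
$$
Q(a,b)=\rho(b)^2+\eps(1-a^2)\big(2b\rho(b)-\eps(a^2-b^2)\big).
$$
The pair $\eps=0$, $\rho\equiv1$ gives $X=b$, $g=1-\xi^2$, $Q=1$, and $K$ is the unit ball. Call $(\eps,\rho)$ {\it admissible} if
$$
X'>0,\qquad g''\circ X=\frac{Y''X'-Y'X''}{(X')^3}<0,\qquad Q>0,\qquad \alpha<\eps a^2<\beta
$$
for all $a,b\in[-1,1]$. Every pair with $|\eps|+\|\rho-1\|_{C^2[-1,1]}$ small enough is admissible. Finally, let
\begin{equation}\label{G}
\begin{aligned}
G_1(a,b)&=Q(a,b)^p\,X'(b),\\
G_2(a,b)&=Q(a,b)^{p-1}\big(X(b)-\eps a^2\big)X'(b).
\end{aligned}
\end{equation}

\begin{lemma}\label{reduction}
Suppose that $(\eps,\rho)$ is admissible, $\eps\ne0$, and for all $0<a<1$
\begin{align}
\int_{-1}^1(1-z^2)^p\,G_1(a,az)\,dz&=\int_{-1}^1(1-z^2)^p\,dz,\label{eq1}\\
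\int_{-1}^1(1-z^2)^{p-1}G_2(a,az)\,dz&=0.\label{eq2}
\end{align}
Then $M_K\equiv v_{d-1}$, and $K$ has no center of symmetry.
\end{lemma}

\begin{proof}
Take $t=\eps a^2$ in Lemma \ref{sections}. Since $X(b)-t=b\rho-\eps(a^2-b^2)$, we have
\begin{equation}\label{factor}
\begin{aligned}
F(X(b))&=a^2(1-b^2)\rho^2-(1-a^2)\big(b\rho-\eps(a^2-b^2)\big)^2\\
&=(a^2-b^2)\,Q(a,b).
\end{aligned}
\end{equation}
Thus $F(X(b))>0$ exactly when $|b|<a$. Substitute $\xi=X(az)$, $-1<z<1$, so that $F=a^2(1-z^2)Q(a,az)$ and $d\xi=aX'(az)\,dz$. The integral in \eqref{critical} becomes $a^{d-3}$ times the integral in \eqref{eq2}. Hence $H(a,\eps a^2)$ gives the unique maximal section in its direction. By \eqref{volume} and \eqref{eq1}, the volume of this section is
$$
v_{d-2}\int_{-1}^1(1-z^2)^pG_1(a,az)\,dz=v_{d-2}\int_{-1}^1(1-z^2)^p\,dz=v_{d-1}.
$$
By rotational symmetry, $M_K(u)=v_{d-1}$ whenever $0<|u_1|<1$. By continuity (Lemma \ref{brunn}), the same holds for all $u$.

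A center of symmetry of $K$ would be its centroid, and so a point $t_0e_1$ of the axis. The reflection in this point takes $H(a,t)$ to $H(a,2t_0-t)$. The uniqueness of the maximal sections would then give $t_0=\eps a^2$ for all $0<a<1$, which is impossible.
\end{proof}

\section{Solution of the equations}

We solve \eqref{eq1}, \eqref{eq2} for all small $\eps$ in three steps.

\medskip

{\bf Step 1}. {\it The spaces}. Let $\cB$ be the space of real power series
$$
G=\sum_{m,n\ge0}c_{mn}a^{2m}b^n\qquad\text{with}\qquad \|G\|=\sum_{m,n\ge0}|c_{mn}|\,(4d+4)^m\,2^n<\infty .
$$
This is a commutative Banach algebra, and $|G(a,b)|\le\|G\|$ on $[-1,1]^2$. For every real $q$, the binomial series $G^q=\sum_k\binom qk(G-1)^k$ defines a smooth map from the ball $\|G-1\|<1$ to $\cB$, which agrees with the pointwise power on $[-1,1]^2$.

Let $\cA\subset\cB$ be the closed subalgebra of series in $b$ alone. Let $\cA_1$ be the Banach space of series
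$$
\rho=\sum_{n\ge0}c_nb^n\qquad\text{with}\qquad\|\rho\|_{\cA_1}=\sum_{n\ge0}(n+1)|c_n|\,2^n<\infty .
$$
The maps $\rho\mapsto\rho$ and $\rho\mapsto\rho'$ are bounded from $\cA_1$ to $\cA$. All these series converge for $|b|<2$, and $\cA_1$ embeds continuously in $C^2[-1,1]$.

Now $X$, $X'$ and $Q$ are polynomials in $\eps,a^2,b,\rho,\rho'$, and $Q=1$ at $(\eps,\rho)=(0,1)$. Therefore \eqref{G} defines smooth maps $(\eps,\rho)\mapsto G_1,G_2$ from a neighborhood of this point in $\R\times\cA_1$ to $\cB$.

\medskip

{\bf Step 2}. {\it Removing the integrals}. The weight $4d+4$ was chosen for the sake of the next lemma.

\begin{lemma}\label{S}
For $q\in\{p-1,p\}$ there is a bounded linear operator $S_q:\cB\to\cA$ with the following properties.

{\rm (i)} $S_qG$ is even, and $(S_qG)(0)=G(0,0)$.

{\rm (ii)} If $G\in\cA$, then $S_qG$ is the even part of $G$.

{\rm (iii)} For all $G\in\cB$ and $0<a<1$,
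$$
\int_{-1}^1(1-z^2)^q\,G(a,az)\,dz=\int_{-1}^1(1-z^2)^q\,(S_qG)(az)\,dz .
$$
\end{lemma}

\begin{proof}
Note that $q\ge-\frac12$. For even $n$, let $\mu_n=\int_{-1}^1z^n(1-z^2)^q\,dz$. Integrating the derivative of $z^{n+1}(1-z^2)^{q+1}$ over $[-1,1]$, we get
$$
\frac{\mu_n}{\mu_{n+2}}=\frac{n+2q+3}{n+1}\le 2p+3=d+1 .
$$
Define
$$
S_q(a^{2m}b^n)=\begin{cases}\dfrac{\mu_n}{\mu_{n+2m}}\,b^{n+2m}&\text{if $n$ is even},\\[8pt] 0&\text{if $n$ is odd}.\end{cases}
$$
Then $\|S_q(a^{2m}b^n)\|\le(d+1)^m2^{n+2m}=\|a^{2m}b^n\|$, so $S_q$ extends to an operator of norm $1$ on $\cB$. By continuity, it suffices to check (i)--(iii) for $G=a^{2m}b^n$. The first two properties are clear. Both sides of (iii) equal $\mu_na^{n+2m}$ if $n$ is even, and both vanish if $n$ is odd.
\end{proof}

Since $X(0)=0$, we have $G_2(0,0)=0$, so $S_{p-1}G_2$ has no constant term. Division by $b$ is a bounded operation on such series. Hence
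$$
\Phi(\eps,\rho)=S_pG_1+\frac1b\,S_{p-1}G_2
$$
is a smooth map from a neighborhood of the point $(0,1)\in\R\times\cA_1$ to $\cA$. Its first term is even in $b$ and its second term is odd. Thus the single equation
\begin{equation}\label{Phi}
\Phi(\eps,\rho)=1
\end{equation}
means that $S_pG_1=1$ and $S_{p-1}G_2=0$. By (iii), it implies both \eqref{eq1} and \eqref{eq2}.

\medskip

{\bf Step 3}. {\it The linearization}. For $\eps=0$ we have $Q=\rho^2$ and $X=b\rho$, so the functions
$$
G_1=\rho^{d-2}(b\rho)',\qquad G_2=b\,\rho^{d-3}(b\rho)'
$$
do not depend on $a$. By (ii),
$$
\Phi(0,\rho)=\big[\rho^{d-2}(b\rho)'\big]_{\rm even}+\big[\rho^{d-3}(b\rho)'\big]_{\rm odd}.
$$
In particular, $\Phi(0,1)=1$. The derivative of $\rho\mapsto\rho^k(b\rho)'$ at $\rho=1$ takes $b^n$ to $(n+k+1)b^n$. Consequently,
$$
D_\rho\Phi(0,1)\,b^n=\begin{cases}(n+d-1)\,b^n&\text{if $n$ is even},\\ (n+d-2)\,b^n&\text{if $n$ is odd}.\end{cases}
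$$
These multipliers lie between $n+1$ and $d(n+1)$, so $D_\rho\Phi(0,1)$ is an isomorphism of $\cA_1$ onto $\cA$.

The implicit function theorem in Banach spaces \cite[(10.2.1)]{D} states that if a $C^1$ map $\Phi(\eps,\rho)$ has an invertible partial derivative $D_\rho\Phi$ at $(0,\rho_0)$, then the equation $\Phi(\eps,\rho)=\Phi(0,\rho_0)$ has a solution $\rho_\eps$ for all small $\eps$, and $\rho_\eps\to\rho_0$ as $\eps\to0$. We obtain solutions $\rho_\eps$ of \eqref{Phi} that tend to $1$ in $\cA_1$, and hence in $C^2[-1,1]$.

For small $\eps\ne0$ the pair $(\eps,\rho_\eps)$ is admissible. By Lemma \ref{reduction}, the corresponding body $K$ has $M_K\equiv v_{d-1}$ and no center of symmetry. It tends to the unit ball as $\eps\to0$. By \eqref{profile}, $g$ is analytic in a neighborhood of $[\alpha,\beta]$, and by strict concavity $g'(\alpha)$ and $g'(\beta)$ are not zero. So $\partial K$ is a regular level set of the analytic function $x_2^2+\dots+x_d^2-g(x_1)$. Theorem \ref{main} is proved. \qed

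\begin{remark}
For $d=4$ the solution is $\rho\equiv1$, which can be checked by hand. The parts of $G_1$ and $G_2$ that are even in $b$ are then $1+\eps^2(1-a^2)(5b^2-a^2)$ and $\eps(3b^2-a^2)$, and
$$
\int_{-1}^1(1-z^2)(5z^2-1)\,dz=\int_{-1}^1(3z^2-1)\,dz=0 .
$$
The profile is equimeasurable with the semicircle, so this body is a translate of one of the four-dimensional examples of \cite{NRZ1}.
\end{remark}

\section{Appendix}

The two facts below are standard. We include the proofs for completeness.

\begin{lemma}\label{brunn}
Let $K\subset\R^d$ be a strictly convex body and let $u\in\mathbb S^{d-1}$. If the function $A(t)=\vol_{d-1}(K\cap(u^\perp+tu))$ satisfies $A(t_0)>0$ and $A'(t_0)=0$, then $t_0$ is its unique point of maximum. Also, $M_K$ is continuous.
\end{lemma}

\begin{proof}
Let $C_0$, $C_1$ be two different non-empty sections of $K$ orthogonal to $u$, and let $0<\lambda<1$. The Brunn--Minkowski inequality \cite{Ga} says that $C=(1-\lambda)C_0+\lambda C_1$ satisfies
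$$
\vol_{d-1}(C)^{\frac1{d-1}}\ge(1-\lambda)\vol_{d-1}(C_0)^{\frac1{d-1}}+\lambda\,\vol_{d-1}(C_1)^{\frac1{d-1}} .
$$
By strict convexity, $C$ is a compact subset of the interior of $K$, so it has smaller volume than the section containing it. Thus $A^{1/(d-1)}$ is strictly concave on its support, and the first claim follows.

For the second, place the origin in the interior of $K$ and fix $0<\eta<1$. Every rotation $U$ close enough to the identity satisfies $(1-\eta)K\subset U^{-1}K\subset(1+\eta)K$. Therefore $M_K(Uu)/M_K(u)$ lies between $(1-\eta)^{d-1}$ and $(1+\eta)^{d-1}$.
\end{proof}

\begin{lemma}\label{diff}
In the notation of Lemma \ref{sections}, for fixed $a$ and $\alpha<t<\beta$,
$$
\frac{d}{dt}\int_{\{F>0\}}F^p\,d\xi=2p(1-a^2)\int_{\{F>0\}}F^{p-1}(\xi-t)\,d\xi .
$$
\end{lemma}

\begin{proof}
As a function of $\xi$, $F$ is positive at $t$, negative at $\alpha$ and $\beta$, and satisfies $F''\le-2(1-a^2)$. So it has two simple zeros $\xi_1<\xi_2$, which depend continuously on $t$, and
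$$
F(\xi)\ge(1-a^2)(\xi-\xi_1)(\xi_2-\xi)\qquad\text{on }\{F>0\}=(\xi_1,\xi_2).
$$
Substitute $\xi=\xi_1+(\xi_2-\xi_1)y$, $0<y<1$, on the right hand side of the claimed formula. Since $p-1\ge-\frac12$, the new integrand is bounded in absolute value by a constant multiple of $(y(1-y))^{-1/2}$, uniformly in $t$. Hence the right hand side is continuous in $t$. For each $\xi$, the function $t\mapsto\max(F,0)^p$ is absolutely continuous, because $F$ is a quadratic polynomial in $t$. Fubini's theorem now shows that $\int_{\{F>0\}}F^p\,d\xi$ is an antiderivative of the right hand side.
\end{proof}

\end{document}
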